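\documentclass[amssymb,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Exact One-Loop Evolution of the CKM Matrix in the Universal Extra Dimension Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-loop renormalization group equations for the quark Yukawa matrices in the universal extra dimension model, which include those of the standard model, are solved for arbitrary masses and mixings. The flavor dependence is linearized exactly. What remains is one flavor-blind function, which we construct by a convergent iteration. For every compactification radius, up to the scale where $g_1=g_2$, a closed formula then gives all moduli of the CKM matrix to within $10^{-5}$ of their exact one-loop values. If the hypercharge splitting of up and down quarks is neglected, the trajectory is exactly elementary and has eight invariants. If it is kept, we prove that the two known invariants are the only ones.
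\end{abstract}

\maketitle

\section{Introduction}

In the universal extra dimension (UED) model every standard model (SM) field propagates on an orbifold of radius $R$ \cite{ACD}. Above $R^{-1}$ the number of active Kaluza-Klein (KK) levels grows with the energy, and the couplings run as powers of the scale \cite{DDG,BDMR}. To compare a theory of flavor at the cutoff with experiment, one must carry the six quark masses and the four parameters of the Cabibbo-Kobayashi-Maskawa (CKM) matrix through this region.

Cornell and Liu \cite{CL} derived the one-loop renormalization group equations (RGE) for this problem and integrated them numerically for three radii. They found that $|V_{ub}|$ and $|V_{cb}|$ rise by about 15\%, and the Jarlskog invariant $J$ by about 30\%, on the way to the unification scale. Numerical studies of brane-localized fermions and of six dimensions followed \cite{review,sixD}.

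Analytic work has concentrated on the SM. The solutions of Refs.~\cite{BHMP,Juarez,FMS,GIRT} rely on the hierarchy of the Yukawa couplings, while the convergent scheme of Ref.~\cite{AM} assumes that they conserve flavor. The exact results with mixing are partial. The Jarlskog determinant obeys a simple evolution equation \cite{ADG}. The CKM flow has six fixed points, whose linear stability is known \cite{Alkofer,Dolan}. Closest to our work, Harrison, Krishnan and Scott \cite{HKS} showed that the eigenvalue ratios of $Y_U^\dagger Y_UY_D^\dagger Y_D$ do not run, because the flavor-dependent terms of the up and down equations have opposite signs (see also Ref.~\cite{Tsuyuki}). They suggested, without proof, that no other invariant can be built from the quark Yukawa matrices alone. To our knowledge the three-generation equations have not been solved without a hierarchy, even in the SM with $g_1=0$.

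In this paper we show that the same cancellation solves the flavor problem. It makes the wave function renormalization of the quark doublet obey a Riccati equation whose matrix coefficients are the \emph{initial} Yukawa couplings. The linearization of such equations is classical \cite{Reid}, and it has been applied to related flows in linear neural networks \cite{Tarmoun}. In section II we derive the solution and the resulting formulas for the CKM matrix and $J$. In section III we bound the solution uniformly in $R$, find the accuracy of its closed form, and determine all invariants of the flow. Section IV contains a summary.

\section{Renormalization Group Equations and Their Solution}

Let $x=\ln(\mu/M_Z)/16\pi^2$, and let a prime denote $d/dx$. The equations of Ref.~\cite{CL} are
\begin{align}
Y_U'&=Y_U\left[AT-G_U+\tfrac32B\,(Y_U^\dagger Y_U-Y_D^\dagger Y_D)\right],\nonumber\\
Y_D'&=Y_D\left[AT-G_D-\tfrac32B\,(Y_U^\dagger Y_U-Y_D^\dagger Y_D)\right],\label{rge}\\
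Y_E'&=Y_E\left[AT-G_E+\tfrac32B\,Y_E^\dagger Y_E\right].\nonumber
\end{align}
Here $T=\Tr[3Y_U^\dagger Y_U+3Y_D^\dagger Y_D+Y_E^\dagger Y_E]$, $A=2S-1$ and $B=S$, with $S=\max(1,\mu R)$. The gauge terms are
\begin{align}
G_U&=8g_3^2+\tfrac94g_2^2+\tfrac{17}{20}g_1^2+(S-1)\left(\tfrac{28}{3}g_3^2+\tfrac{15}{8}g_2^2+\tfrac{101}{120}g_1^2\right),\nonumber\\
G_D&=G_U-\left[\tfrac35+\tfrac{7}{10}(S-1)\right]g_1^2,\label{G}\\
G_E&=\tfrac94(g_2^2+g_1^2)+(S-1)\left(\tfrac{15}{8}g_2^2+\tfrac{99}{40}g_1^2\right),\nonumber
\end{align}
and $g_i'=[b_i+(S-1)\tilde b_i]g_i^3$, with $b=(\frac{41}{10},-\frac{19}{6},-7)$ and $\tilde b=(\frac{81}{10},\frac76,-\frac52)$. The SM is the case $S=1$. In this section $A$, $B>0$ and the $G_X$ may be any piecewise continuous functions of $x$. The results therefore do not depend on the values of the gauge coefficients or on how the KK thresholds are treated.

We take $Y_U(0)$ and $Y_D(0)$ to be invertible. For $X=U,D,E$ define the constant matrices $H_X=Y_X^\dagger(0)Y_X(0)$ and the scalar functions
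\begin{equation}
E_X=e^{-2\int_0^xG_X\,dx},\qquad z=e^{2\int_0^xAT\,dx},\qquad p_X=3BzE_X,\qquad \tau_X=\int_0^xp_X\,dx .\label{defs}
\end{equation}
The $E_X$ are known from the gauge couplings. The function $z$ is the Yukawa part of the Higgs wave function renormalization, and will be fixed below.

Given a solution of Eq.~(\ref{rge}), let $\Omega$ be the invertible matrix determined by
\begin{equation}
\Omega'=\tfrac32B\,\Omega\,(Y_U^\dagger Y_U-Y_D^\dagger Y_D),\qquad \Omega(0)=1 .\label{Om}
\end{equation}
The bracket is Hermitian, so $(\Omega^\dagger)^{-1}$ satisfies the same equation with the opposite sign. Uniqueness for linear equations gives
\begin{equation}
Y_U=\sqrt{zE_U}\;Y_U(0)\,\Omega,\qquad Y_D=\sqrt{zE_D}\;Y_D(0)\,(\Omega^\dagger)^{-1}.\label{YOm}
\end{equation}
Now consider the positive matrix $Z=\Omega\Omega^\dagger$. Its derivative is $3B\,\Omega(Y_U^\dagger Y_U-Y_D^\dagger Y_D)\Omega^\dagger$. On inserting Eq.~(\ref{YOm}), the factors of $\Omega$ combine into $Z$ in the first term and cancel in the second:
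\begin{equation}
Z'=p_U\,ZH_UZ-p_D\,H_D,\qquad Z(0)=1 .\label{ric}
\end{equation}
Define the invertible matrix $Q$ by $Q'=-p_UH_UZQ$ and $Q(0)=1$, and put $P=ZQ$. The quadratic term drops out of $P'$, which leaves the linear system
\begin{equation}
Z=PQ^{-1},\qquad Q'=-p_UH_UP,\qquad P'=-p_DH_DQ,\qquad P(0)=Q(0)=1 .\label{lin}
\end{equation}
Introduce the iterated integrals $\tau_{X_1X_2\cdots X_\ell}=\int_0^xp_{X_1}\tau_{X_2\cdots X_\ell}\,dx$. The solution of Eq.~(\ref{lin}) is
\begin{align}
Q&=1-\tau_UH_U+\tau_{UD}H_UH_D-\tau_{UDU}H_UH_DH_U+\cdots,\nonumber\\
P&=1-\tau_DH_D+\tau_{DU}H_DH_U-\tau_{DUD}H_DH_UH_D+\cdots .\label{series}
\end{align}
Both series converge for all $H_U$ and $H_D$, since a coefficient with $\ell$ indices is at most $(\tau_U+\tau_D)^\ell/\ell!$. Only alternating products occur, so the series sum to
\begin{equation}
Q=a(H_UH_D)-b(H_UH_D)\,H_U,\qquad P=d(H_DH_U)-c(H_DH_U)\,H_D .\label{abcd}
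\end{equation}
The four scalar functions of $\lambda$ appearing here obey
\begin{equation}
a'=\lambda p_Uc,\quad c'=p_Da,\qquad b'=p_Ud,\quad d'=\lambda p_Db,
\end{equation}
with $a=d=1$ and $b=c=0$ at $x=0$. The matrix $H_UH_D$ is similar to the positive matrix $H_U^{1/2}H_DH_U^{1/2}$, so these functions are needed only at its three eigenvalues. The mixing problem has thus separated into three two-component linear problems.

The polar decomposition $\Omega=Z^{1/2}W$, with $W$ unitary, brings Eq.~(\ref{YOm}) to the form
\begin{equation}
\boxed{\;Y_U=\sqrt{zE_U}\;Y_U(0)\,Z^{1/2}W,\qquad Y_D=\sqrt{zE_D}\;Y_D(0)\,Z^{-1/2}W,\qquad Z=PQ^{-1}.\;}\label{sol}
\end{equation}
The common factor $W$ is an unobservable rotation of the doublets. For the leptons, differentiation shows that $Y_E=\sqrt{zE_E}\,Y_E(0)(1-\tau_EH_E)^{-1/2}$. Substituting these expressions into $T$ gives one scalar equation for $z$:
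\begin{equation}
z={\cal F}[z]\equiv\exp\left\{2\int_0^xAz\,\Tr\left[3E_UH_UZ+3E_DH_DZ^{-1}+E_EH_E(1-\tau_EH_E)^{-1}\right]dx\right\}.\label{z}
\end{equation}

The steps can be reversed. Suppose that $z$ solves Eq.~(\ref{z}), with $Z$ and $1-\tau_EH_E$ positive. Define $\Omega$ by $\Omega'=L\Omega$ and $\Omega(0)=1$, where $L=\frac12(p_UZH_U-p_DH_DZ^{-1})$. Both $Z$ and $\Omega\Omega^\dagger$ solve the linear equation $N'=LN+NL^\dagger$ with $N(0)=1$, so they are equal. The equation for $\Omega$ then becomes Eq.~(\ref{Om}), and Eq.~(\ref{YOm}) solves the RGE. Hence Eqs.~(\ref{series}), (\ref{sol}) and (\ref{z}) are equivalent to Eq.~(\ref{rge}).

If $p_D/p_U$ is constant, a coefficient with $\ell$ indices, $j$ of which are $D$, equals $\tau_U^{\ell-j}\tau_D^{\,j}/\ell!$. The series then reduce to the elementary functions
\begin{align}
\bar Q&=\cosh\sqrt{\tau_U\tau_DH_UH_D}-\tau_U\,\frac{\sinh\sqrt{\tau_U\tau_DH_UH_D}}{\sqrt{\tau_U\tau_DH_UH_D}}\,H_U,\nonumber\\
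\bar P&=\cosh\sqrt{\tau_U\tau_DH_DH_U}-\tau_D\,\frac{\sinh\sqrt{\tau_U\tau_DH_DH_U}}{\sqrt{\tau_U\tau_DH_DH_U}}\,H_D .\label{closed}
\end{align}
This closed form is exact when $G_U=G_D$, that is, when the hypercharge splitting in Eq.~(\ref{G}) is dropped. In that case $\tau_U=\tau_D\equiv\tau$. The mass ratios and mixings then follow a single explicit curve for all $R$, and the KK tower affects only the speed along it.

In two cases Eq.~(\ref{z}) can be solved directly. If $A=0$, as adopted in Ref.~\cite{review} for brane-localized fermions above the threshold, then $z=1$. For the second case, note that Eq.~(\ref{lin}) implies
\begin{equation}
(\ln\det Q)'=-p_U\Tr(H_UZ),\qquad(\ln\det P)'=-p_D\Tr(H_DZ^{-1}).\label{dets}
\end{equation}
If $G_U=G_D$, $Y_E=0$ and $\kappa=A/B$ is constant, it follows that $z=(\det P\det Q)^{-2\kappa}$. The scale is then related to $\tau$ by the quadrature
\begin{equation}
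\int_0^\tau(\det\bar P\det\bar Q)^{2\kappa}\,d\tau=3\int_0^xBE_U\,dx .
\end{equation}
For $\kappa=1$ this completes the integration of the SM quark sector with $g_1=0$. The general UED case is treated in section III.

We now extract the observables. By Eq.~(\ref{sol}), one and the same similarity transformation takes $Y_U^\dagger Y_U$ to $zE_U\,H_UZ$ and $Y_D^\dagger Y_D$ to $zE_D\,Z^{-1}H_D$. Let $u_i$ and $d_j$ be the eigenvalues of $H_UZ$ and $Z^{-1}H_D$ in increasing order, assumed nondegenerate. The squared Yukawa eigenvalues are $f_i^2=zE_Uu_i$ and $h_j^2=zE_Dd_j$. Since $|V_{ij}|^2$ is the trace of a product of spectral projectors,
\begin{equation}
|V_{ij}|^2=\Tr\left[\prod_{k\ne i}\frac{H_UZ-u_k}{u_i-u_k}\;\prod_{l\neq j}\frac{Z^{-1}H_D-d_l}{d_j-d_l}\right].\label{V}
\end{equation}

For $J$, put $\hat H_U=\Omega^\dagger H_U\Omega$, $\hat H_D=\Omega^{-1}H_D(\Omega^\dagger)^{-1}$ and $\Gamma=p_U\hat H_U-p_D\hat H_D$. Eq.~(\ref{Om}) gives $\hat H_U'=\frac12\{\Gamma,\hat H_U\}$ and $\hat H_D'=-\frac12\{\Gamma,\hat H_D\}$. The commutator ${\cal C}=[\hat H_U,\hat H_D]$ therefore obeys
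\begin{equation}
{\cal C}'=\tfrac12\left[\Gamma,\{\hat H_U,\hat H_D\}\right]=\tfrac12\{p_U\hat H_U+p_D\hat H_D,{\cal C}\}.
\end{equation}
Thus $(\det{\cal C})'=\Tr(p_U\hat H_U+p_D\hat H_D)\det{\cal C}$, which is the equation of Ref.~\cite{ADG}. Eq.~(\ref{dets}) integrates it: the product $\det{\cal C}\det P\det Q$ is constant. Jarlskog's identity \cite{Jarlskog} states that, up to a fixed sign, $\det{\cal C}=2iJ\Delta$ with $\Delta=\prod_{i>k}(u_i-u_k)(d_i-d_k)$. Consequently
\begin{equation}
J(x)=\frac{J(0)}{\det P\,\det Q}\;\frac{\Delta(0)}{\Delta(x)} .\label{J}
\end{equation}

\section{Properties of the Evolution}

We first apply the solution to the UED model, keeping all gauge and lepton terms. We use the inputs of Ref.~\cite{CL} at $M_Z$. The gauge couplings are $\alpha_{1,2,3}=0.01696,\ 0.03377,\ 0.1184$, and $v=246$ GeV. The masses in GeV are $m_{u,c,t}=0.00127,\ 0.619,\ 171.7$, $m_{d,s,b}=0.00290,\ 0.055,\ 2.89$ and $m_{e,\mu,\tau}=0.000487,\ 0.1027,\ 1.746$. The initial CKM matrix is arbitrary. Our bounds hold for every $R^{-1}\geq M_Z$, from $M_Z$ up to the scale where $g_1=g_2$. All the numbers below are values of elementary expressions, and $\|\cdot\|$ denotes the operator norm.

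Let $y=\int_0^xS\,dx\ge x$. Then $g_i^{-2}=g_i^{-2}(0)-2b_ix-2\tilde b_i(y-x)$, and the condition
\begin{equation}
g_1^{-2}-g_2^{-2}=2.3356-\tfrac{218}{15}x-\tfrac{208}{15}(y-x)\geq0
\end{equation}
gives $x<0.161$ and $y<0.1685$ for any radius. In this range
\begin{equation}
0.213<g_1^2<2.4\,g_1^2(0),\qquad g_2^2>0.296,\qquad g_3^2\geq\frac{g_3^2(0)}{1+14g_3^2(0)y},
\end{equation}
where $14g_3^2(0)>20.8$. Eq.~(\ref{G}) shows that $2G_U/S\geq16g_3^2+\frac{15}{4}g_2^2+\frac{101}{60}g_1^2>16g_3^2+1.46$. Convexity gives $e^{-1.46y}\leq1-1.29y$ on our interval, so
\begin{equation}
E_U\leq\bar E(y)\equiv(1+20.8y)^{-8/7}(1-1.29y),\qquad\int_0^{0.1685}\bar E\,dy\simeq0.06511-1.29\times0.00397<0.0601 .
\end{equation}
Moreover $0\leq2(G_U-G_D)\leq\frac{6}{41}(\ln g_1^2)'$ and $\bar E>\frac18$. It follows that
\begin{equation}
1\leq p_D/p_U=E_D/E_U<2.4^{6/41}<1.14,\qquad E_E\leq1<8\bar E .\label{ratio}
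\end{equation}

To construct $z$, set $\Phi=0.975$, which exceeds $\Tr[H_U+1.14H_D+\frac83H_E]=0.97491$, and define
\begin{equation}
w(y)=\left(1-15\Phi\int_0^y\bar E\,dy\right)^{1/5}>0.121^{1/5}>0.65,\qquad\frac{dw}{dy}=-3\Phi\bar Ew^{-4}.
\end{equation}
Take any continuous trial function with $1\leq z\leq w^{-4}$. Since $\tau_X=3\int zE_X\,dy$, Eq.~(\ref{ratio}) gives $\tau_X\|H_X\|\leq1-w$ for all three $X$. As long as the solution of Eq.~(\ref{ric}) is positive, it satisfies the matrix inequalities $Z'\geq-p_DH_D$ and $(Z^{-1})'\geq-p_UH_U$. Therefore
\begin{equation}
1-\tau_DH_D\leq Z\leq(1-\tau_UH_U)^{-1}.\label{sandwich}
\end{equation}
This confines $Z$ to the compact set $w\leq Z\leq w^{-1}$, so it exists and stays positive on the whole interval. The trace in Eq.~(\ref{z}) is then at most $3\Phi\bar E/w$. Using $A\leq2B$ we obtain
\begin{equation}
0\leq\ln{\cal F}[z]\leq12\Phi\int_0^y\bar Ew^{-5}dy=-4\ln w .
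\end{equation}
Thus ${\cal F}$ maps the set of trial functions into itself.

In the variable $y$, all coefficients in Eqs.~(\ref{ric}) and (\ref{z}) are bounded independently of $R$, as are $Z^{\pm1}$ and $(1-\tau_EH_E)^{-1}$. Gronwall's inequality applied to Eq.~(\ref{ric}) then yields $|{\cal F}[z]-{\cal F}[\tilde z]|\leq k\int_0^y|z-\tilde z|\,dy$, with a constant $k$ independent of $R$. The iterates $z_0=1$, $z_{n+1}={\cal F}[z_n]$ hence satisfy $|z_{n+1}-z_n|\leq0.65^{-4}(ky)^n/n!$ and converge uniformly to a solution of Eq.~(\ref{z}). By section II, this limit gives the solution of the RGE. In particular no Yukawa coupling has a pole in our range, and for every radius
\begin{equation}
s\equiv\tau_Uf_t^2(0)<0.35 .\label{s}
\end{equation}

We next determine the accuracy of the closed form. Put $\epsilon=h_b^2(0)/f_t^2(0)<2.84\times10^{-4}$. By Eq.~(\ref{ratio}), a coefficient in Eq.~(\ref{series}) with $\ell$ indices, $j$ of which are $D$, lies between $\tau_U^\ell/\ell!$ and $1.14^j\tau_U^\ell/\ell!$. The corresponding term has norm at most $(1.14\epsilon)^js^\ell/\ell!$, where $j\geq\lfloor\ell/2\rfloor$. The four terms displayed in each series therefore give $P$ and $Q$ to better than $10^{-10}$. The same estimate gives $\|Q^{-1}\|<1.54$ and $\|P^{-1}\|<1.001$.

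Now evaluate Eq.~(\ref{closed}) at the true $\tau_U$ and $\tau_D$. Its coefficients lie in the same intervals as the exact ones, and agree with them for $\ell\leq1$. Each remaining term is off by at most $(1.14^j-1)\epsilon^js^\ell/\ell!$. Summing these errors,
\begin{equation}
\|Q-\bar Q\|<2.73\times10^{-6},\qquad\|P-\bar P\|<2.44\times10^{-6}.\label{PQerr}
\end{equation}
The matrix $\bar Z=\bar P\bar Q^{-1}$ is itself the value of a solution of Eq.~(\ref{ric}), namely the one with $p_D/p_U$ frozen at the final value of $\tau_D/\tau_U$. It is therefore Hermitian and obeys Eq.~(\ref{sandwich}), so that $\|\bar Z\|<1.54$ and $\|\bar Z^{-1}\|<1.001$. The identity
\begin{equation}
\bar Z^{-1}Z-1=\left[\bar Z^{-1}(P-\bar P)-(Q-\bar Q)\right]Q^{-1}
\end{equation}
places the eigenvalues of $\bar Z^{-1}Z$ within $7.97\times10^{-6}$ of unity. Hence $Z=\bar Z^{1/2}e^{2F}\bar Z^{1/2}$, with $F$ Hermitian and $\|F\|<4\times10^{-6}$.

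To convert this into errors on observables, use $\Omega=\bar Z^{1/2}e^{\theta F}$ in $\hat H_{U,D}$ and let $\theta$ run from 0 to 1. Then $d\hat H_{U,D}/d\theta=\pm\{F,\hat H_{U,D}\}$. The eigenvalues $\xi_i$ and unit eigenvectors $e_i$ of either matrix obey
\begin{equation}
\frac{d\ln\xi_i}{d\theta}=\pm2F_{ii},\qquad\frac{de_i}{d\theta}=\pm\sum_{k\neq i}\frac{\xi_i+\xi_k}{\xi_i-\xi_k}F_{ki}\,e_k .
\end{equation}
The ratio of adjacent eigenvalues is initially at most $(m_d/m_s)^2$. It can grow by no more than the condition number of $\Omega\Omega^\dagger$, and so stays below $0.0044$. The fractions in the sum are thus smaller than $1.01$ in modulus. Each eigenvector moves by at most $1.01\|F\|$, and $\ln\Delta$ changes by at most $12.12\|F\|$. By Eq.~(\ref{PQerr}), $\ln(\det P\det Q)$ changes by less than $2.1\times10^{-5}$. With Eq.~(\ref{J}), we conclude that the closed form has errors
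\begin{equation}
\big|\delta|V_{ij}|\big|<10^{-5},\qquad|\delta\ln J|<10^{-4},\qquad|\delta\ln f_i|,\ |\delta\ln h_j|<4\times10^{-6},\label{err}
\end{equation}
for every radius and every scale in our range.

The top-dominance solution \cite{BHMP,Juarez,GIRT} is recovered by keeping only $f_t$ in Eq.~(\ref{series}), which gives $Z=\mathrm{diag}(1,1,(1-s)^{-1})$ in the up-quark mass basis. At leading order in the mass ratios and mixing angles, $|V_{ub}|$ and $|V_{cb}|$ then scale as $(1-s)^{-1/2}$ and $J$ as $(1-s)^{-1}$. The increases found in Ref.~\cite{CL} correspond to $s\simeq0.23$. At this order, Eq.~(\ref{s}) limits them to about 24\% and 54\% for any radius.

We turn finally to the invariants of the flow, for which no numerical input is needed. By Eq.~(\ref{YOm}), the matrix $M=Y_UY_D^\dagger$ equals $z\sqrt{E_UE_D}\,M(0)$. Constant rotations of the right-handed quarks therefore make $M=\mathrm{diag}(\sigma_1,\sigma_2,\sigma_3)$ at all scales, with $\sigma_i>0$. The $\sigma_i^2$ are the eigenvalues of $Y_U^\dagger Y_UY_D^\dagger Y_D$, so their two constant ratios are the invariants of Ref.~\cite{HKS}. We take the $\sigma_i$ to be distinct, as they are generically, and define
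\begin{equation}
\Xi=M^{-1/2}Y_UY_U^\dagger M^{-1/2},\qquad C=(\Xi-1)(\Xi+1)^{-1}.
\end{equation}
The pair $(M,\Xi)$ fixes $Y_U$ up to a doublet rotation, and then fixes $Y_D=M(Y_U^\dagger)^{-1}$. The ten quark parameters are thus the $\sigma_i$ together with $\Xi$ modulo rephasings. In these variables Eq.~(\ref{rge}) reads
\begin{equation}
M'=(2AT-G_U-G_D)M,\qquad\Xi'=3B(\Xi M\Xi-M)-(G_U-G_D)\Xi .\label{Xi}
\end{equation}
Using $(\Xi+1)^{-1}=\frac12(1-C)$ and $\Xi(\Xi+1)^{-1}=\frac12(1+C)$, we find
\begin{equation}
C'=3B(MC+CM)-\tfrac12(G_U-G_D)(1-C^2).
\end{equation}

When $G_U=G_D$ we have $3B\sigma_i=p_U\sigma_i(0)$, and each entry of $C$ evolves on its own:
\begin{equation}
C_{ij}(\tau)=C_{ij}(0)\,e^{[\sigma_i(0)+\sigma_j(0)]\tau}.\label{C}
\end{equation}
For any $R$, and with any lepton couplings, the following eight quantities are then constant:
\begin{equation}
\frac{\sigma_k}{\sigma_3},\quad\frac{|C_{kk}|}{|C_{33}|^{\sigma_k/\sigma_3}}\quad(k=1,2),\qquad\frac{|C_{ij}|^2}{C_{ii}C_{jj}}\quad(i<j),\qquad\arg(C_{12}C_{23}C_{31}).\label{inv}
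\end{equation}
Wherever all $C_{ij}\neq0$, these eight quantities together with $\sigma_3$ and $C_{33}$ are local coordinates on the parameter space, so they are independent. The list is also complete, because $C_{33}$ does run and the rate of change of $\sigma_3$ can be varied separately through $g_3$.

Eq.~(\ref{C}) also fixes the infrared end of the curve. As $\tau\to-\infty$ we have $C\to0$ and $\Xi\to1$. Since $(Y_U-Y_D)(Y_U-Y_D)^\dagger=M^{1/2}(\Xi+\Xi^{-1}-2)M^{1/2}$, the two Yukawa matrices merge after removal of their common scale, and $|V_{ij}|\to\delta_{ij}$. This tendency was noted for heavy families in Ref.~\cite{BDM}. Here it holds globally, for all initial data with distinct $\sigma_i$.

With the hypercharge splitting restored, only the two ratios $\sigma_k/\sigma_3$ survive. To prove this, let $I(\sigma,\Xi)$ be a smooth rephasing-invariant function which is conserved for all values of the gauge couplings. For a real diagonal matrix $N$, let $L_-(N)$, $L_0(N)$ and $L_+(N)$ be the vector fields
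\begin{equation}
\delta\Xi=N,\qquad\delta\Xi=N\Xi+\Xi N,\qquad\delta\Xi=\Xi N\Xi,
\end{equation}
respectively, all with $\delta\sigma_i=0$. Their commutators include
\begin{equation}
[L_-(N),L_+(\tilde N)]=L_0(N\tilde N),\qquad[L_0(N),L_\pm(\tilde N)]=\pm2L_\pm(N\tilde N).\label{alg}
\end{equation}
Varying $g_3$ in Eq.~(\ref{Xi}) shows that $I$ is unchanged by a common rescaling of the $\sigma_i$. Varying $g_1$ then gives $L_0(1)I=0$, and what is left is $[L_+(M)-L_-(M)]I=0$.

The vector fields that annihilate $I$ are closed under commutators. Commuting with $L_0(1)$ separates $L_+(M)$ from $L_-(M)$. Eq.~(\ref{alg}) then generates $L_\pm(M^{2n-1})$ and $L_0(M^{2n})$ for all $n\geq1$. Because the $\sigma_i$ are positive and distinct, each of the sets $\{M,M^3,M^5\}$ and $\{M^2,M^4,M^6\}$ spans the diagonal matrices. Hence $L_-(N)$, $L_0(N)$ and $L_+(N)$ annihilate $I$ for every $N$.

The fields $L_-$ shift the diagonal entries of $\Xi$ freely, and the fields $L_0$ rescale the three moduli $|\Xi_{ij}|$, $i<j$, independently. At fixed $\sigma_i$, the function $I$ can therefore depend only on $\varphi=\arg(\Xi_{12}\Xi_{23}\Xi_{31})$. But $L_+(\mathrm{diag}(1,0,0))$ gives $\delta\Xi_{ij}=\Xi_{i1}\Xi_{1j}$, so that
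\begin{equation}
\delta\varphi=-\,\mathrm{Im}(\Xi_{12}\Xi_{23}\Xi_{31})/|\Xi_{23}|^2 ,
\end{equation}
which is nonzero on a dense set. It follows that $I$ is independent of $\Xi$, and is locally a function of $\sigma_1/\sigma_3$ and $\sigma_2/\sigma_3$ alone. This proves the suggestion of Ref.~\cite{HKS}, both in the SM and in the UED model.

\section{Summary}

The one-loop evolution of the quark masses and the CKM matrix in the UED model is given by Eqs.~(\ref{series}), (\ref{sol}), (\ref{V}) and (\ref{J}), with no expansion in masses or mixing angles. The numerical results of Ref.~\cite{CL} and the hierarchical solutions of the SM are particular cases or limits of it. Without the hypercharge splitting the trajectory is elementary and has the eight invariants of Eq.~(\ref{inv}). With the splitting there are exactly two invariants, and the closed form remains accurate to the level of Eq.~(\ref{err}) for every compactification radius.

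Three limitations should be noted. In the full bulk model the flavor-blind function $z$ is obtained as a convergent limit and not in elementary form. Our error bounds refer to the exact solution of the one-loop equations, and do not include higher loops or operators generated at the cutoff, which may well be larger. Lastly, the method needs the opposite signs in Eq.~(\ref{rge}), so it does not apply to the supersymmetric versions of the model.

\end{document}
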